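\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cS{\mathcal{S}}
\def\cY{\mathcal{Y}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\one{\mathbf{1}}

\begin{document}

\title[Stable symmetric chain decompositions]
{Stable symmetric chain decomposition for Peck posets and for all quotients of Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Peck poset of rank $r$ is shown to have a symmetric chain decomposition after multiplication by two chains with $O(r^2)$ elements, or by a Boolean algebra of rank $O(r^{16})$. It follows that the conjecture of Canfield and Mason on quotients of Boolean algebras holds for every permutation group once polynomially many fixed points are adjoined. The construction turns any $\mathfrak{sl}_2$ representation on a poset into a crystal on the enlarged poset.
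\end{abstract}

\maketitle

\section{Introduction}

Hersh and Schilling~\cite{HS} constructed an explicit symmetric chain decomposition (SCD) of the Boolean algebra $B_n$ modulo rotation, and identified its chains with the strings of an $\mathfrak{sl}_2$ crystal. Existence had been proved by Griggs, Killian and Savage~\cite{GKS} for prime $n$ and by Jordan~\cite{Jo} for all $n$. Canfield and Mason~\cite{CM} conjectured that $B_n/G$ has an SCD for every subgroup $G$ of $S_n$. We prove a stable form of their conjecture, with no hypothesis on the group: there is an absolute constant $K$ such that, if $G\le S_n$ is regarded as a subgroup of $S_N$ and $N\ge Kn^{16}$, then $B_N/G$ has an SCD.

All we use about $B_n/G$ is that it is Peck, that is, rank-symmetric, rank-unimodal and strongly Sperner. For any Peck poset $Q$ of rank $r\ge1$, we show that $Q\times C_a\times C_b$ has an SCD whenever the chains $C_a$ and $C_b$ have $a\ge(r+1)^2$ and $b\ge a+r$ elements (Theorem~\ref{two-chains}), and that $Q\times B_m$ has an SCD whenever $m$ is at least a constant times $r^{16}$ (Theorem~\ref{boolean}).

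Our construction starts from the fact that any two opposite ranks of a Peck poset are joined by disjoint saturated chains. An SCD requires these families to be nested in one another, and in general they cannot be. We give each family its own band of rows in $Q\times C_a$, so that no compatibility between the families is needed, and obtain the decomposition from an explicit sliding procedure reminiscent of Sch\"utzenberger's jeu de taquin. To pass from chains to Boolean algebras, we partition $B_m$ into centered grids, each with a long side. Only this second step is probabilistic.

Earlier work on the conjecture treats particular groups. Duffus, McKibben-Sanders and Thayer~\cite{DMT} settled groups generated by powers of disjoint cycles, Dhand~\cite{Dh} treated cyclic quotients of powers of posets with an SCD, and Duffus and Thayer~\cite{DT} treated certain wreath products. The case $G=S_k\wr S_l$ is Stanley's question~\cite{St80} about partitions in a $k\times l$ rectangle; the case $k=6$ was recently settled by Wen~\cite{Wen}. David, Spink and Tiba~\cite{DST} studied the SCDs of a product with one long chain, and Proposition~\ref{gluing} uses their division of such a product into three blocks of ranks. Tomon~\cite{To1,To2} has obtained partitions of Boolean algebras into long chains and into grids, but there the pieces need not be saturated and centered, as they must be here.

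Much of the interest in the problem comes from comparing two ways of proving unimodality. Stanley~\cite{St80,St84} and Proctor~\cite{Pr} showed that the hard Lefschetz theorem and the representation theory of $\mathfrak{sl}_2$ give the Peck property for large classes of posets. An SCD is the combinatorial counterpart of such a representation, but a Peck poset need not have one; see~\cite{HRTW} for recent work on this gap. Our theorems say that the gap always closes after an enlargement of polynomial rank. They do not settle the conjecture of Canfield and Mason itself, in which no enlargement is allowed. For general Peck posets, Example~\ref{lower-bound} shows that the rank of the enlargement must grow at least linearly in $r$.

\section{Symmetric chain decomposition}\label{sec-slide}

Posets are finite and graded, with rank function $\rho$, and $Q_k$ is the set of elements of $Q$ of rank $k$. We write $x\lessdot y$ when $y$ covers $x$, and $C_a$ for the chain $0<1<\dots<a-1$. A saturated chain in a poset of rank $r$ is \emph{symmetric} if the ranks of its ends add up to $r$. An SCD is a partition into symmetric chains.

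We use the following known results.
\begin{enumerate}
\item[(A)] A rank-symmetric, rank-unimodal poset $Q$ of rank $r$ is Peck if and only if, for each $k<r/2$, it contains a family $\cL_k$ of $|Q_k|$ disjoint saturated chains from $Q_k$ to $Q_{r-k}$. See~\cite{Gr80} and~\cite[Lemma 1.1]{St80}.
\item[(B)] The poset $B_n/G$ of orbits of subsets is Peck for every $G\le S_n$~\cite{St84}.
\item[(C)] For $a\le b$, the product $C_a\times C_b$ has an SCD with chains of sizes $b-a+1,\,b-a+3,\dots,a+b-1$. Hence a product of posets with SCDs has an SCD~\cite{BTK}.
\end{enumerate}

Fix a Peck poset $Q$ of rank $r\ge1$ and families $\cL_k$ as in (A). We call their members \emph{paths}. Picture $Q\times C_a$ as a collection of columns, one for each $z\in Q$, with the cell $(z,i)$ in row $i$ of column $z$ and row $0$ at the bottom. Put
\[
D_t=\{(z,i)\in Q\times C_a:\rho(z)+i\le t\},\qquad T=r+a-1,
\]
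so that $D_{-1}=\emptyset$ and $D_T=Q\times C_a$. We think of $t$ as a time which counts down from $T$. Column $z$ \emph{shrinks at time $t$} if it has one more cell in $D_t$ than in $D_{t-1}$, that is, if $\rho(z)\le t\le\rho(z)+a-1$.

\begin{definition}
A \emph{filling} of $D_t$ has one tile in each cell, and each tile carries an integer label. The empty filling of $D_{-1}$ is \emph{clearable}. For $t\ge0$, a filling of $D_t$ is \emph{clearable} if a clearable filling of $D_{t-1}$ can be obtained from it as follows: discard all tiles labeled $t$, and either leave each other tile in place or move it to a cell covered by its present cell in $Q\times C_a$.
\end{definition}

To \emph{close} a vacated cell means to drop all tiles above it in its column by one row.

\begin{lemma}\label{standard}
Suppose that each column $z$ of a filling of $D_t$ carries the labels from $\rho(z)$ to $\min(t,\rho(z)+a-1)$, in any order. Then the filling is clearable.
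\end{lemma}

\begin{proof}
The columns with a tile labeled $t$ are exactly those which shrink at time $t$. Discard these tiles, close their cells, and use induction.
\end{proof}

\begin{definition}
A filling of $Q\times C_a$ is \emph{mirrored} if each column $z$ carries the labels from $r-\rho(z)$ to $r-\rho(z)+a-1$, in some order.
\end{definition}

\begin{proposition}\label{gluing}
If $Q\times C_a$ has a clearable mirrored filling and $b\ge a+r$, then $Q\times C_a\times C_b$ has an SCD.
\end{proposition}

\begin{proof}
The product has rank $R=T+b-1$, and $T\le b-1$. For $t\le b-1$, the map $u\mapsto(u,t-\rho(u))$ is a bijection from $D_t$ to rank $t$ of the product. If $u'=u$ or $u'\lessdot u$, then $(u',t-1-\rho(u'))$ is covered by $(u,t-\rho(u))$.

Let $\lambda(u)$ be the label initially in cell $u$. As the filling is cleared, the tile from $u$ traces a saturated chain from $(u,T-\rho(u))$ down to rank $\lambda(u)$. These chains partition the elements of rank at most $T$.

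Now pass to the dual of $Q$, in which $z$ has rank $r-\rho(z)$, and turn each column upside down. Since the filling is mirrored, Lemma~\ref{standard} applies to it in the dual. The preceding paragraph, applied to the dual product, therefore partitions the elements of rank at least $b-1$ into saturated chains, one from each $(u,b-1-\rho(u))$ up to rank $R-\lambda(u)$.

Join the two chains belonging to $u$ through the elements $(u,t-\rho(u))$ with $T\le t\le b-1$. The result runs from rank $\lambda(u)$ to rank $R-\lambda(u)$, and these chains partition the product.
\end{proof}

Compared with Lemma~\ref{standard}, a mirrored filling has labels that are too large in the columns of low rank, and labels that are too small in the columns of high rank. Our plan is to use the large labels to push the small ones down the paths.

Assume $a\ge(r+1)^2$. For $0\le k<r/2$ put
\[
h_k=r-2k,\qquad \beta_k=\sum_{k'<k}h_{k'},\qquad \beta=\sum_{k'<r/2}h_{k'},\qquad \tau_k=r+\beta+2\beta_k-1.
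\]
Both $r$ and $\beta$ are at most $(r+1)^2/4$, so $a\ge r+3\beta$. \emph{Band $k$} consists of the rows $\beta_k,\dots,\beta_k+h_k-1$. For every path $z_0\lessdot\dots\lessdot z_h$ of $\cL_k$, where $h=h_k$, and every $0\le i<h$, place
\begin{itemize}
\item a \emph{late} tile with label $a+k+i$ in the cell $(z_0,\beta_k+i)$;
\item a \emph{carrier} with label $\tau_k+i+j$ in the cell $(z_j,\beta_k+i)$, for $1\le j\le h$;
\item an \emph{early} tile with label $k+i$ in the cell $(z_h,\beta_k+h+i)$.
\end{itemize}

Let $\kappa(z)=\min(\rho(z),r-\rho(z))$. An element $z$ lies on at most one path of $\cL_k$, and on none if $k>\kappa(z)$. If $\kappa(z)<r/2$, then $z$ is an end of a path of $\cL_{\kappa(z)}$. Thus no cell is used twice. The labels of the carriers of band $k$ lie in $[\tau_k+1,\tau_k+2h_k-1]$. These intervals are disjoint, increase with $k$, and lie in $[r+\beta,a-1]$. So the labels placed in a column are distinct, and they are among those which the column carries in a mirrored filling.

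In each column $z$, fill the empty cells of the bands $k<\kappa(z)$ with distinct labels from $[r,r+\beta-1]$. The occupied cells now form a bottom segment of the column. Place the remaining labels of a mirrored filling above them in any order, and call these last tiles \emph{ordinary}.

\begin{example}
Let $Q$ be the chain $z_0\lessdot z_1$ and let $a=4$. We write the two columns as words, read from the bottom up. The filling $4123\mid2013$ has late tile $4$, carrier $2$ and early tile $0$. It is cleared by
\[
4123\mid2013\ \to\ 2123\mid013\ \to\ 212\mid01\ \to\ 01\mid1\ \to\ 0\mid\emptyset\ \to\ \emptyset\mid\emptyset.
\]
Discarding the late tile pulls the carrier into the first column. Discarding the carrier then pulls the early tile after it.
\end{example}

\begin{proposition}\label{clearable}
The mirrored filling constructed above is clearable.
\end{proposition}

\begin{proof}
We proceed in two stages. At each time, every vacated cell will be either refilled from another column or closed. Exactly one cell will be closed in each shrinking column, and none in any other column, so the result is a filling of $D_{t-1}$. Ordinary tiles never change columns and always remain above all other tiles. In particular, closing the cell of an ordinary tile moves only ordinary tiles.

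\smallskip\noindent
\emph{Stage 1: times $t=a+s$, for $s=r-1,\dots,0$.} For each $k\le\min(s,r-1-s)$, put $i=s-k$, and do the following on every path of $\cL_k$. Discard the late tile in $(z_0,\beta_k+i)$, move the carrier in $(z_j,\beta_k+i)$ to $(z_{j-1},\beta_k+i)$ for each $j\ge1$, and close the cell $(z_h,\beta_k+i)$. In addition, in each column with $s<\rho(z)<r-s$, discard the tile labeled $t$, which is ordinary, and close its cell.

The label $t$ occurs in the columns with $\rho(z)\le r-1-s$. Those with $\rho(z)\le s$ are the lower ends of the paths just used, so all tiles labeled $t$ are discarded. The shrinking columns are those with $\rho(z)>s$. Among them, those with $\rho(z)\ge r-s$ are the upper ends of the paths just used, so the closings occur in the correct columns.

It remains to check that the closings do not interfere with the slides. The only slides involving $z_h$ take place in bands $k'\le k$, and the rows of band $k$ are treated from the top down. Hence closing $(z_h,\beta_k+i)$ moves only early and ordinary tiles. Each early tile drops $h$ times in all. At the end of this stage, row $\beta_k+i$ therefore holds the carrier $\tau_k+i+j$ in column $z_{j-1}$, for $1\le j\le h$, and the early tile $k+i$ in column $z_h$.

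\smallskip\noindent
\emph{Stage 2: times $t=a-1,\dots,r+\beta$.} Every column shrinks at these times. Whenever $t=\tau_k+i+j$ with $0\le i<h_k$ and $1\le j\le h_k$, do the following on every path of $\cL_k$. Discard the carrier in $(z_{j-1},\beta_k+i)$, move the early tile in $(z_j,\beta_k+i)$ into its place, and close the cell $(z_j,\beta_k+i)$.

The value of $t$ determines $k$, and then $j$ determines $i$, so this closes at most one cell in any column. The columns in which it closes a cell are exactly those whose original tile labeled $t$ was a carrier. Every other column still has an ordinary tile labeled $t$; discard it and close its cell. Thus all tiles labeled $t$ are discarded, and each column has one closing.

We check that the tiles are where these instructions expect them. For $j\ge1$, the cell $(z_j,\beta_k+i)$ is last used at time $\tau_k+i+j$, and if $j<h$ it receives its early tile one step before that. A lower cell of the same column and band is closed at a time $\tau_k+i'+j$ with $i'<i$, which comes afterwards. No cell of band $k$ is closed in column $z_0$. Cells of lower bands are closed only after band $k$ is finished. So no tile is displaced from a cell before the last use of that cell, and no tile both slides and drops in one step. By induction on decreasing $t$, the early tile $k+i$ travels along row $\beta_k+i$ from $z_h$ to $z_0$.

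\smallskip
We now have a filling of $D_t$ with $t=r+\beta-1$. Initially, column $z$ had the labels $r-\rho(z),\dots,t$, together with larger labels which have since been discarded. Of the remaining tiles, only the early ones have changed columns: the labels $k,\dots,r-k-1$ have left each column of rank $r-k$ and entered each column of rank $k$. Hence each column $z$ carries the labels $\rho(z),\dots,t$, and Lemma~\ref{standard} finishes the proof.
\end{proof}

Propositions~\ref{gluing} and~\ref{clearable} together give our first main theorem.

\begin{theorem}\label{two-chains}
Let $Q$ be a Peck poset of rank $r\ge1$. If $a\ge(r+1)^2$ and $b\ge a+r$, then $Q\times C_a\times C_b$ has a symmetric chain decomposition.
\end{theorem}

A third chain removes the need for a gap between the sizes.

\begin{corollary}\label{three-chains}
If $a,b,c\ge(r+1)^2+r$, then $Q\times C_a\times C_b\times C_c$ has an SCD.
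\end{corollary}

\begin{proof}
Suppose $a\le b\le c$. If $c\ge a+r$, apply the theorem to $C_a$ and $C_c$, and use (C). Otherwise, remove $r$ symmetric hooks from $C_a\times C_b$, one after another. What remains is a copy of $C_{a-r}\times C_{b-r}$ with the same middle rank, and the theorem applies to $C_{a-r}$ and $C_c$. Each hook is a chain with at least $a+b-2r+1$ elements. This is at least $c+r$, because $c<b+r$ and $a\ge4r$. So the theorem also applies to $C_c$ and each hook.
\end{proof}

In some natural posets, the long chains are already present.

\begin{corollary}
Let $p\ge2$ and let $W$ be a standard parabolic subgroup of $S_p$. For every $n\ge p^4$, the Bruhat order on $S_n/W$ has an SCD.
\end{corollary}

\begin{proof}
The Bruhat order $Q$ on $S_p/W$ is Peck~\cite{St80}, of rank $r\le\binom p2$, and the Bruhat order on $S_i/S_{i-1}$ is $C_i$. Multiplying minimal coset representatives gives a rank-preserving bijection from $C_n\times\dots\times C_{p+1}\times Q$ to $S_n/W$, which preserves order by the subword property~\cite[Chapter 2]{BB}. If $r=0$, use (C). Otherwise use (C) and Theorem~\ref{two-chains}, with $a=\max(p+1,(r+1)^2)$ and $b=n$.
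\end{proof}

\section{Replacing the chains by a Boolean algebra}

Next we find the long chains inside a Boolean algebra. An SCD of $B_m$ does not suffice, since some of its chains are very short. We will first remove a sparse family of grids which accounts for all the short chains.

\begin{definition}
A \emph{centered grid} of shape $C_a\times C_b$ in $B_m$ is the image of an injective map $C_a\times C_b\to B_m$ which sends covers to covers, and for which the ranks of the bottom and top elements add up to $m$.
\end{definition}

Two consecutive ranks of a poset have the \emph{normalized matching property} if there is a probability distribution on the covering pairs between them whose two marginals are uniform. We use two more known results.
\begin{enumerate}
\item[(D)] A rank-symmetric, rank-unimodal poset in which all consecutive ranks have the normalized matching property has an SCD~\cite{Gr77}.
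\item[(E)] If the $X_i$ are independent random variables with values in $[0,1]$, then $\sum c_iX_i$ differs from its mean by more than $x$ with probability at most $2\exp(-2x^2/\sum c_i^2)$~\cite{Ho}.
\end{enumerate}

We begin with a criterion for reweighting the middle rank of a Boolean algebra. Let $Y$ be a set of size $2\ell$ with $\ell\ge4$, and let $\cY$ be the family of its $\ell$-subsets. For a function $w$ on $\cY$, write $\bar w$ for its mean. For $x\subset Y$ of size $\ell\pm1$, let $\cA w(x)$ be the mean of $w$ over the $\ell+1$ members of $\cY$ comparable with $x$. Let $\cS w(x)$ be the mean of $\cA w(x')$ over the sets $x'$ with $|x'|=|x|$ and $|x\setminus x'|=2$.

\begin{lemma}\label{coupling}
Suppose that $w:\cY\to[0,1]$ satisfies $\cA w\ge31/32$ and $|\cS w-\bar w|\le1/(8\ell)$ everywhere. Then, for either choice of sign, there is a probability distribution on comparable pairs $(x,y)$ in which $x$ is uniform among sets of size $\ell\pm1$ and $y\in\cY$ has probability proportional to $w(y)$.
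\end{lemma}

\begin{proof}
By complementation we may take $|x|=\ell-1$. Let $f$ be the indicator of a family of such sets, let $\mu$ be its mean, and let $g$ be the indicator of its upper shadow in $\cY$. By the max-flow min-cut theorem, it suffices to show that $\E[wg]\ge\bar w\mu$. For a uniformly random comparable pair $(x,y)$ we have $g(y)\ge f(x)$, so
\[
\E[wg]=\E[f\cdot\cA w]+\delta,\qquad\text{where }\delta=\E\bigl[w(y)g(y)(1-f(x))\bigr].
\]
We must therefore prove that $|\E[f\cdot(\cA w-\bar w)]|\le\delta$.

Let $(x,x')$ be a uniformly random pair of $(\ell-1)$-sets with $|x\setminus x'|=1$, and put
\[
\cE=\E|f(x)-f(x')|,\qquad \cE_w=\E\bigl[w(x\cup x')\,|f(x)-f(x')|\bigr].
\]
If $f(x)\ne f(x')$ then $g(x\cup x')=1$, so $\cE_w\le2\delta$. Choose $c$ uniformly among the $\ell$ points outside $x\cup x'$, and put $x''=(x\cap x')\cup\{c\}$. Given $x$ and $x'$, the minimum of $w(x\cup x'')$ and $w(x'\cup x'')$ has mean at least $1-2(\ell+1)/(32\ell)\ge1/2$. Both $(x,x'')$ and $(x',x'')$ are distributed like $(x,x')$. The triangle inequality now gives $\cE/2\le2\cE_w$, and hence $\cE\le8\delta$.

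The random walk from $x$ to $x'$ is the walk on a Johnson graph, with spectral gap $2\ell/(\ell^2-1)\ge2/\ell$~\cite[Section 9.1]{BCN}. Hence $\cE\ge(4/\ell)\mu(1-\mu)$, and so $\min(\mu,1-\mu)\le4\ell\delta$.

Let $\tilde f(x)$ be the mean of $f$ over the $(\ell-1)$-sets at distance two from $x$ in this graph. Each step of a uniformly random geodesic of length two is a uniformly random edge, so $\E|f-\tilde f|\le2\cE$. Since the averaging operator is symmetric,
\[
\E[f\cdot(\cA w-\bar w)]=\E[(f-\tilde f)(\cA w-\bar w)]+\E[f\cdot(\cS w-\bar w)].
\]
As $|\cA w-\bar w|\le1/32$, the first term has absolute value at most $\cE/16\le\delta/2$. As $\cS w-\bar w$ has mean zero, the second has absolute value at most $\min(\mu,1-\mu)/(8\ell)\le\delta/2$.
\end{proof}

Now fix a small absolute constant $\varepsilon>0$, and then a constant $K_0$ which is large in terms of $\varepsilon$. Let $s\ge1$, and let $m\ge K_0s^8$ be even. The constants implied by $O$, $\Omega$ and $\Theta$ do not depend on $\varepsilon$, $s$ or $m$. Put $\nu=2\lfloor\sqrt m/4\rfloor$, so that $s^2\le\varepsilon\sqrt\nu$. Split the ground set of $B_m$ as $Y\sqcup V$ with $|V|=\nu$ and $|Y|=2\ell$. We write elements of $B_m$ as pairs $(y,v)\in B_Y\times B_V$.

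An SCD of $B_m$ has
\[
d_j=\binom m{m/2-j}-\binom m{m/2-j-1}=\frac{2j+1}{m/2+j+1}\binom m{m/2-j}
\]
chains with $2j+1$ elements. We have $d_{j+1}\ge d_j$ whenever $m\ge4j^2+8j+2$, so $d_0\le\dots\le d_{2s}$. Set $d_{-1}=0$, and for $0\le j<s$ put
\[
\Gamma_j=C_{2s+1}\times C_{2s+1-2j},\qquad g_j=d_j-d_{j-1}.
\]
The sum of the $g_j$ is $d_{s-1}\le(4s/m)\binom m{m/2}$.

\begin{lemma}\label{holes}
There is a family of disjoint centered grids in $B_m$, consisting of $g_j$ grids of shape $\Gamma_j$ for each $0\le j<s$, whose union $H$ lies in $\cY\times B_V$ and has the following properties. Put $M_v=\{y\in\cY:(y,v)\notin H\}$.
\begin{enumerate}
\item The ratio $|M_v|/|\cY|$ is within $2^{-m/4}$ of a number which depends only on $|v|$ and is at least $1-m^{-1/2}$.
\item For every $v$, we have $\cA\one_{M_v}\ge63/64$ everywhere.
\item If $u$ is the indicator of $M_v\cap M_{v'}$, where possibly $v=v'$, then $|\cS u-\bar u|\le1/(16\ell)$ everywhere.
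\end{enumerate}
\end{lemma}

\begin{proof}
We first pack $\lceil g_j/|\cY|\rceil$ centered grids of each shape $\Gamma_j$ into $B_V$. Since $\binom m{m/2}\le2^\nu|\cY|$, at most $s+4s2^\nu/m\le5s2^\nu/m$ grids are needed. Each has at most $2s+1$ elements of any rank and lies within $2s$ ranks of the middle. Each of these ranks of $B_V$ has $\Omega(2^\nu/\sqrt\nu)$ elements. So the grids occupy a proportion $O(s^2\sqrt\nu/m)\le m^{-1/2}$ of any rank. They can be chosen one at a time, because the image of a new grid under a random permutation of $V$ meets the earlier ones with probability at most $(2s+1)^2m^{-1/2}<1$.

For each $y\in\cY$, take a copy of this packing and omit at most one grid of each shape, in such a way that exactly $g_j$ grids of shape $\Gamma_j$ remain in all. Apply a uniformly random permutation of $V$ to this copy, independently for different $y$, and place the result in $\{y\}\times B_V$. The resulting grids are disjoint and centered in $B_m$.

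Let $u$ be as in (3). Its values $u(y)$ are independent. The omitted grids affect the expectation of $u(y)$ by $O(s^2\sqrt\nu\,2^{-\nu})$, so these expectations all lie within $m^{-2}$ of one another. Also, the probability that $y\notin M_v$ is at most $m^{-1/2}$, and depends on $v$ only through $|v|$.

By (E), the mean $\bar u$ is within $2^{-m/4}$ of its expectation, except with probability $2\exp(-2^{1-m/2}|\cY|)$. This gives (1). For given $v$ and $x$, the inequality in (2) fails at $x$ with probability at most $2^{\ell+1}m^{-\ell/128}$.

For (3), suppose $|x|=\ell-1$; the other case is symmetric. The value $\cS u(x)$ is a weighted mean of the $u(y)$. A total weight of $2/(\ell+1)$ is spread evenly over the $\Theta(\ell^3)$ sets with $|x\setminus y|=1$, and the rest is spread evenly over the $\Theta(\ell^5)$ sets with $|x\setminus y|=2$. Every weight is therefore $O(\ell^{-4})$, and so is the sum of their squares. By (E), $\cS u(x)$ is within $1/(32\ell)$ of its expectation, except with probability $e^{-\Omega(\ell^2)}$. Together with the estimates for $\bar u$ and the expectations, this gives (3).

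There are at most $4^m$ conditions in all, and each fails with probability less than $4^{-m}$ when $K_0$ is large. So some choice of permutations satisfies them all.
\end{proof}

Let $P=B_m\setminus H$, with the ranks and covering relations inherited from $B_m$.

\begin{proposition}\label{normalized}
Any two consecutive ranks $k$ and $k+1$ of $P$ have the normalized matching property.
\end{proposition}

\begin{proof}
We may assume $|k-m/2|\le2s+1$, since otherwise neither rank meets $H$. Let $\pi_k(v)$ be the probability that a uniformly random element of rank $k$ in $P$ has second coordinate $v$. Let $\pi_k^0(v)=\binom{2\ell}{k-|v|}/\binom mk$ be the corresponding probability for $B_m$. Since $|k-|v|-\ell|\le\nu\le\sqrt m/2$, both are $\Theta(2^{-\nu})$, uniformly in $v$. The same holds for $k+1$. We first transport $\pi_k$ to $\pi_{k+1}$ in $B_V$, and then lift to $P$.

A \emph{flow} is a real function on the covering pairs of $B_V$. Its \emph{divergence} at $v$ is its sum over the pairs $v\lessdot v'$ minus its sum over the pairs $v'\lessdot v$. We claim that there is a flow $\Phi$ with divergence $\pi_k-\pi_{k+1}$ and with
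\begin{equation}\label{flow-bound}
0\le\Phi=O(2^{-\nu}/m).
\end{equation}
Adding a uniformly random new point to a uniformly random $k$-set shows that the flow $\Phi^0(v,v')=\pi_k^0(v)/(m-k)$ has divergence $\pi_k^0-\pi_{k+1}^0$. All its values are $\Theta(2^{-\nu}/m)$. Since $\varepsilon$ is small, it suffices to show that $\pi_k-\pi_k^0$ is the divergence of a flow with values $O(\varepsilon2^{-\nu}/m)$; the same argument will apply to $k+1$.

Let $p$ be the proportion of rank $k$ of $B_m$ which lies in $H$. Then $p\le(2s+1)d_{s-1}/\binom mk=O(s^2/m)$. All these elements have $|v|=i_0$, where $i_0=k-\ell$ is within $2s+2\le\sqrt\nu/2$ of $\nu/2$. Let $\omega$ be the uniform distribution on rank $i_0$ of $B_V$. By Lemma~\ref{holes}(1),
\[
\pi_k-\pi_k^0=\frac p{1-p}(\pi_k^0-\omega)+\eta,\qquad \sum_v\eta(v)=0,\qquad \sum_v|\eta(v)|=O(2^{-m/4}).
\]
The function $\eta$ is the divergence of a flow on a spanning tree, with values $O(2^{-m/4})$, which is negligible.

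The function $\pi_k^0-\omega$ depends only on $|v|$. It is therefore the divergence of a flow which is constant on the $E_i=(\nu-i)\binom\nu i$ covering pairs between ranks $i$ and $i+1$, for each $i$. These pairs cut $B_V$ into two sides. Up to sign, the total flow on them is $\pi_k^0(Z_i)$, where $Z_i$ is the side not containing rank $i_0$.

We have $|Z_i|=O(E_i/\sqrt\nu)$. Indeed, if $|i+\frac12-\frac\nu2|\le\sqrt\nu$, then $E_i=\Theta(2^\nu\sqrt\nu)$. Otherwise, every $v\in Z_i$ has $\bigl|2|v|-\nu\bigr|\ge2\sqrt\nu$, while the sum of $\bigl|2|v|-\nu\bigr|$ over $Z_i$ telescopes to $E_i$. So this flow has values $O(2^{-\nu}/\sqrt\nu)$. After multiplication by $p/(1-p)$, its values are $O(\varepsilon2^{-\nu}/m)$. This proves the claim.

Now we lift $\Phi$. For each $v\lessdot v'$, spread the mass $\Phi(v,v')$ evenly over the covering pairs $(y,v)\lessdot(y,v')$ of $P$ with $|y|=k-|v|$. Subtract the marginals of this measure from the uniform distributions on ranks $k$ and $k+1$ of $P$. Since $\Phi$ has divergence $\pi_k-\pi_{k+1}$, the two remainders have the same total mass over each $v$. It remains to couple them for each fixed $v$, as measures on two consecutive ranks of $B_Y$.

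By~\eqref{flow-bound}, the mass subtracted over $v$ is a proportion $O(\nu/m)=O(m^{-1/2})$ of the mass which was there. On a rank of $B_Y$ other than $\ell$, the remainder is uniform on the entire rank. On rank $\ell$, it is proportional to
\[
w=\one_{M_v}-\sum_{v'}c_{v'}\one_{M_v\cap M_{v'}},
\]
where $v'$ ranges over the upper covers or over the lower covers of $v$. Here $c_{v'}\ge0$, and $\sum c_{v'}=O(m^{-1/2})$ because $|M_v\cap M_{v'}|\ge|\cY|/2$. By parts (2) and (3) of Lemma~\ref{holes}, the function $w$ satisfies the hypotheses of Lemma~\ref{coupling}. That lemma couples the remainders if one of the two ranks is $\ell$. If neither is, the uniform distribution on covering pairs does so.
\end{proof}

\begin{corollary}\label{grids}
For every $s\ge1$ and every even $m\ge K_0s^8$, the Boolean algebra $B_m$ can be partitioned into centered grids, each having a side with at least $2s+1$ elements.
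\end{corollary}

\begin{proof}
The grids forming $H$ have such a side, and $P$ is rank-symmetric. Let $n_j$ be the size of rank $m/2-j$ of $P$. By (C), an SCD of $\Gamma_i$ has one chain with $2j+1$ elements for each $j$ with $i\le j\le2s-i$. Hence
\[
n_j-n_{j+1}=d_j-d_{\min(j,\,2s-j,\,s-1)}\qquad(0\le j\le2s),
\]
and $n_j-n_{j+1}=d_j$ for larger $j$. These differences are nonnegative, and they vanish for $j<s$. By Proposition~\ref{normalized} and (D), $P$ has an SCD. All its chains have at least $2s+1$ elements, and each is a centered grid of some shape $C_a\times C_1$.
\end{proof}

This brings us to the second main theorem.

\begin{theorem}\label{boolean}
There is an absolute constant $K_1$ such that, for every Peck poset $Q$ of rank $r\ge1$ and every $m\ge K_1r^{16}$, the product $Q\times B_m$ has a symmetric chain decomposition.
\end{theorem}

\begin{proof}
Let $s=3r^2$, and let $m_0$ be the least even integer which is at least $K_0s^8$. Apply Corollary~\ref{grids} to each factor of $B_{3m_0}=B_{m_0}\times B_{m_0}\times B_{m_0}$. This partitions $B_{3m_0}$ into centered products of six chains, three of which have at least $2s+1\ge(r+1)^2+r$ elements. By Corollary~\ref{three-chains} and (C), the product of $Q$ with each piece has an SCD. Since the pieces are centered, these combine to give an SCD of $Q\times B_{3m_0}$. By (C) again, $Q\times B_m$ has an SCD for every $m\ge3m_0$.
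\end{proof}

\begin{corollary}\label{groups}
There is an absolute constant $K$ such that the following hold for every $n\ge1$ and every subgroup $G$ of $S_n$.
\begin{enumerate}
\item If $N\ge Kn^{16}$, and $G$ acts on $N$ points by fixing the last $N-n$, then $B_N/G$ has an SCD.
\item If $a\ge(n+1)^2$ and $b\ge a+n$, then $B_{n+a+b}/(G\times S_a\times S_b)$ has an SCD.
\end{enumerate}
\end{corollary}

\begin{proof}
The two posets are $(B_n/G)\times B_{N-n}$ and $(B_n/G)\times C_{a+1}\times C_{b+1}$. Apply (B) and Theorems~\ref{boolean} and~\ref{two-chains}.
\end{proof}

\section{Relation to crystals}

We close by restating these results in the language of crystals~\cite{HK}. By an \emph{$\mathfrak{sl}_2$ crystal on a poset} we mean an injective partial map $f$, sending each element of its domain to an element which it covers, such that the maximal strings $x,f(x),f^2(x),\dots$ are symmetric chains. Such a crystal is the same thing as an SCD. On a quotient $B_N/G$, viewed as a set of binary words up to the action of $G$, the operator $f$ changes a single $1$ to a $0$. The cyclic bracketing rule of~\cite{HS} is an operator of this kind.

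The linear analogue is due to Proctor~\cite{Pr}. He showed that $Q$ is Peck if and only if the vector space with basis $Q$ carries a representation of $\mathfrak{sl}_2$ whose weight spaces are spanned by the ranks, and whose raising operator is supported on covering pairs. We then say that $Q$ \emph{carries a representation}.

For the product in Theorem~\ref{two-chains}, the operator $f$ can be read off from Section~\ref{sec-slide}. In ranks at most $T$, it moves a tile by one step of the clearing procedure, and it is undefined on the tiles being discarded. In ranks $T+1$ to $b-1$, it lowers the last coordinate. In higher ranks, it undoes one step of the procedure of Lemma~\ref{standard} in the dual poset. Thus the representation enters only through the choice of the families $\cL_k$.

The representation alone does not produce a crystal on $Q$, and no fixed enlargement works for all $Q$.

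\begin{example}\label{lower-bound}
Let $r\ge4$. Take four disjoint chains $w,x,y,z$, each occupying the ranks $1,\dots,r-1$. Add three minimal elements: one below both $w$ and $x$, one below $y$, and one below $z$. Add three maximal elements: one above $w$, one above $x$, and one above both $y$ and $z$. Finally, add the cover $y_c\lessdot x_{c+1}$, where subscripts denote ranks and $c=\lfloor r/2\rfloor$. The resulting poset $Q$ is Peck by (A). For $\cL_0$, use $w$, $z$, and the path which crosses from $y$ to $x$.

We claim that $Q\times Q'$ has no SCD if $Q'$ has rank at most $r/2-2$. Let $U\subset Q$ consist of $w$, $x$, and the three minimal or maximal elements adjacent to them. No cover leads upward out of $U\times Q'$, and the only covers leading into it come from $y_c\lessdot x_{c+1}$. Each of these joins two ranks of $Q\times Q'$ to which each of the four chains contributes exactly $|Q'|$ elements, and to which nothing else contributes. An SCD matches two such ranks perfectly, so it matches the elements of $U\times Q'$ among themselves.

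Hence $U\times Q'$ would be a union of symmetric chains. But it contains one third of the bottom rank of $Q\times Q'$ and two thirds of the top rank, a contradiction.
\end{example}

The poset $B_m$ carries the $m$-fold tensor power of the two-element crystal. Theorem~\ref{boolean} and Example~\ref{lower-bound} therefore give the following.

\begin{theorem}
For $r\ge4$, let $m(r)$ be the least integer $m$ such that $Q\times B_m$ admits an $\mathfrak{sl}_2$ crystal for every poset $Q$ of rank $r$ which carries a representation. Then $m(r)$ is finite, and
\[
r/2-2<m(r)=O(r^{16}).
\]
\end{theorem}

\end{document}
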